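\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\calB}{\mathcal B}
\newcommand{\calN}{\mathcal N}
\newcommand{\bpi}{\bm\Pi}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\ones}{\mathbf 1}
\newcommand{\schur}{\!\mid\!}
\newcommand{\eps}{\epsilon}

\title{A matrix S-lemma with optimal constant\\ for arbitrarily many quadratic matrix inequalities}
\author{Claude}
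\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix S-lemma decides, by a linear matrix inequality (LMI), whether one quadratic matrix inequality (QMI) implies another. We extend it to any number of QMI's with arbitrary centers and simultaneously diagonalizable shapes. Every pair of QMI's of the usual class has this property. The new LMI is sufficient for the implication, and it is necessary once the radii of the constraints are enlarged by the factor $\theta+(1+\theta)\kappa$. Here $\theta\in[0,1]$ measures the offset of the centers, and $\kappa\in(1.84,1.95)$ is the value of a Gaussian extremal problem in one variable. This factor depends neither on the dimensions nor on the number of constraints, and no Slater condition is needed. We prove that it is the exact worst-case factor of the LMI for every $\theta$. If the constraints and the conclusion share a center, the exact factor is $\pi/2$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time test improves on $\pi/2$, none improves on $\kappa$ by more than six percent, and none attains a constant factor for three QMI's of arbitrary shapes. We apply the results to stabilization from several noisy data sets.
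\end{abstract}

\section{Introduction}

Many direct methods in data-driven control describe the systems that agree with noisy measurements by a quadratic matrix inequality (QMI), and express the design goal by a second one \cite{WCM,Petersen,WCET}. The design then hinges on whether the first solution set lies inside the second. The matrix S-lemma of van Waarde, Camlibel, Eising and Trentelman \cite[Cor.~4.13]{WCET} settles this by a linear matrix inequality (LMI), without a Slater condition and without boundedness. Later work has treated nonconvex solution sets \cite{KS}, non-strict versions of Finsler's lemma \cite{Meijer}, and Frobenius norm bounds \cite{HCW}. These lemmas all concern a single constraint.

Several constraints appear as soon as one combines two experiments, or an experiment and prior knowledge. The usual remedy is to give each constraint a scalar multiplier \cite{Tradeoffs,BSA}. The resulting condition is only sufficient, and its conservatism is unbounded even for two constraints on a $1\times2$ matrix (Example~\ref{ex:scalar}).

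Our aim is a matrix S-lemma for several constraints whose conservatism is known exactly. We consider any number of QMI's whose shape matrices can be diagonalized simultaneously, which is no restriction for two QMI's. We replace the scalar multipliers by positive semidefinite matrices. For one constraint the resulting LMI is lossless. In general it loses at most the factor
\[
\theta+(1+\theta)\kappa\leq 1+2\kappa<4.9
\]
in the radii of the constraints (Theorem~\ref{t:main}). The number $\theta\in[0,1]$ vanishes for concentric constraints, and $\kappa$ is a universal constant. We show that this factor cannot be lowered for any $\theta$ (Theorem~\ref{t:sharp}). We also show that, unless $\mathrm P=\mathrm{NP}$, every efficient test loses a factor of at least $\pi/2$ for two constraints, and that the hypothesis on the shapes cannot be dropped for three (Theorem~\ref{t:hard}).

Section~\ref{s:mot} formulates the problem. Section~\ref{s:kappa} introduces $\kappa$. Section~\ref{s:slemma} contains the S-lemma, its optimality, and a comparison with earlier work. Section~\ref{s:appl} returns to data-driven control, and Section~\ref{s:concl} lists what remains open.

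\subsection{Notation}
We write $\Sym^n$ for the real symmetric $n\times n$ matrices, $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle A,B\rangle=\tr A^\top B$. Vertical stacking is denoted by $(x;y)$, the vector of ones by $\ones$, and $M[z]:=\tr z^\top Mz$ for a vector or matrix $z$. Following \cite{WCET}, for $N\in\Sym^{q+r}$ we put
\[
\calZ_r(N):=\{Z\in\R^{r\times q}:(I;Z)^\top N(I;Z)\geq0\},
\]
and $\calZ_r^+(N)$ is defined by the strict inequality. The set $\bpi_{q,r}$ consists of all $N$ with $N_{22}\leq0$, $\ker N_{22}\subseteq\ker N_{12}$ and $N\schur N_{22}:=N_{11}-N_{12}N_{22}^\dagger N_{21}\geq0$. The letter $g$ denotes a standard normal random variable.

\section{Motivation}\label{s:mot}

Suppose that $k$ experiments are performed on the unknown system
\[
x(t+1)=A_sx(t)+B_su(t)+w(t),\qquad x(t)\in\R^n,\quad u(t)\in\R^m .
\]
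Experiment $i$ yields matrices $X_+^i=A_sX_-^i+B_sU_-^i+W_-^i$ with $T_i$ columns. The noise is only known to satisfy $(W_-^i)^\top\in\calZ_{T_i}(\Phi_i)$, where $\Phi_i\in\bpi_{n,T_i}$. A system $(A,B)$ is compatible with all data if and only if $[A\ \ B]^\top\in\bigcap_i\calZ_{n+m}(N_i)$, where
\begin{equation}\label{e:dataN}
N_i=\begin{bmatrix}I&X_+^i\\0&-X_-^i\\0&-U_-^i\end{bmatrix}\Phi_i
\begin{bmatrix}I&X_+^i\\0&-X_-^i\\0&-U_-^i\end{bmatrix}^\top .
\end{equation}
By \cite[Sec.~5.1]{WCET}, $N_i\in\bpi_{n,n+m}$. The data are \emph{informative for quadratic stabilization} if there are $P>0$ and $K$ with $P-(A+BK)P(A+BK)^\top>0$ for every compatible $(A,B)$. For fixed $P$ and $K$, this asks that an intersection of $k$ solution sets be contained in a set $\calZ_{n+m}^+(M)$.

We therefore consider arbitrary $N_1,\dots,N_k\in\bpi_{q,r}$. Define the \emph{centers} $C_i:=-N_{i,22}^\dagger N_{i,21}$ and the \emph{shape matrices} $Q_i:=N_i\schur N_{i,22}\geq0$ and $R_i:=-N_{i,22}\geq0$. Then
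\begin{equation}\label{e:square}
N_i[(x;y)]=\|Q_i^{1/2}x\|_F^2-\|R_i^{1/2}(y-C_ix)\|_F^2 .
\end{equation}
Multiplying all radii by $\rho\geq0$ gives the set
\[
\calZ(\rho):=\{Z\in\R^{r\times q}:(Z-C_i)^\top R_i(Z-C_i)\leq\rho^2Q_i\ \text{ for }i=1,\dots,k\}.
\]
Thus $\calZ(1)=\bigcap_i\calZ_r(N_i)$, and $\calZ(0)\neq\varnothing$ means that the constraints are concentric. We measure the conservatism of a sufficient condition for $\calZ(1)\subseteq\calZ_r^+(M)$ by the least $\rho$ for which it is implied by $\calZ(\rho)\subseteq\calZ_r^+(M)$. For scalar multipliers no finite $\rho$ works on all instances.

\begin{example}\label{ex:scalar}
Let $q=2$, $r=1$, $N_1=\diag(1,\eps^2,-1)$, $N_2=\diag(\eps^2,1,-1)$ and $M=\diag(\frac13,\frac13,-1)$. Both entries of any $Z\in\calZ(\rho)$ have modulus at most $\rho\eps$. Hence $\calZ(\rho)\subseteq\calZ_1^+(M)$ whenever $\rho<1/(\sqrt6\,\eps)$. Yet $M\geq\alpha_1N_1+\alpha_2N_2$ with $\alpha_i\geq0$ would require $\alpha_1,\alpha_2\leq\frac13$ and $\alpha_1+\alpha_2\geq1$.
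\end{example}

\begin{definition}\label{d:aligned}
The matrices $N_1,\dots,N_k\in\bpi_{q,r}$ are \emph{aligned} if there are nonsingular $F$ and $G$ such that all $F^\top Q_iF$ and all $G^\top R_iG$ are diagonal.
\end{definition}

Nothing is assumed about the centers or the ranks. Since two positive semidefinite matrices can always be diagonalized by one congruence, \emph{every pair is aligned}.

\section{A Gaussian extremal problem}\label{s:kappa}

Let $L^2$ be the space of real functions that are square integrable for the law of $g$. Let $\psi_0=1,\psi_1,\dots$ be the orthonormal Hermite polynomials, and put $\hat f(n):=\Ex f(g)\psi_n(g)$.

\begin{definition}\label{d:kappa}
Let $\lambda=(\lambda_n)_{n\geq0}$ be a real sequence tending to zero, and let $\delta:\R\to[0,\infty)$ be a Borel function. The pair $(\lambda,\delta)$ is \emph{admissible} if $\Ex g^2\delta(g)\leq1$ and
\begin{equation}\label{e:adm}
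\Big|\sum_{n\geq0}\lambda_{n+l}\,\hat f(n)^2\Big|\leq\Ex\,\delta(g)f(g)^2\qquad\text{for all integers }l\geq0\text{ and all }f\in L^2 .
\end{equation}
We define $\kappa$ as the supremum of $\lambda_0$ over all admissible pairs.
\end{definition}

The following bounds are proved in Appendix~\ref{s:app}.

\begin{proposition}\label{p:bounds}
We have $1.84<\kappa<1.95$.
\end{proposition}

The constant enters the S-lemma through the next inequality. For $B\in\R^{r\times q}$, let
\[
\gamma(B):=\max\sum_{j,a}B_{ja}\langle p_j,p_a'\rangle,
\]
where the maximum is over Euclidean vectors $p_j,p_a'$ of norm at most one.

\begin{proposition}\label{p:gauss}
Let $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_q$ be jointly Gaussian with mean zero and variance one. Then, for every $A\in\R^{r\times q}$,
\[
\sum_{j,a}A_{ja}\leq\kappa\,\Ex\,\gamma\big([A_{ja}\xi_j\eta_a]\big).
\]
\end{proposition}

\begin{proof}
We may assume that $A\neq0$. Put $t_{ja}:=\Ex\xi_j\eta_a$. By continuity we may also assume that $|t_{ja}|<1$: otherwise mix the $\xi_j$ with a small independent Gaussian.

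Let $B:=[A_{ja}\xi_j\eta_a]$. By semidefinite duality there are $d_j,d_a'\geq0$ with $\sum_jd_j+\sum_ad_a'=\gamma(B)$ such that
\begin{equation}\label{e:sdpdual}
\Big|\sum_{j,a}B_{ja}\langle p_j,p_a'\rangle\Big|\leq\sum_jd_j\|p_j\|^2+\sum_ad_a'\|p_a'\|^2
\end{equation}
for all vectors $p_j,p_a'$. We take the solution $(d,d')$ of least norm, which is a semialgebraic, hence measurable, function of $B$. Define $\delta(0):=0$ and
\[
\lambda_n:=\sum_{j,a}A_{ja}t_{ja}^n,\qquad
\delta(s):=\frac1{s^2}\Big(\sum_j\Ex[d_j\mid\xi_j=s]+\sum_a\Ex[d_a'\mid\eta_a=s]\Big)\quad(s\neq0).
\]
Then $\lambda_n\to0$ and $\Ex g^2\delta(g)=\Ex\gamma(B)>0$.

Choose unit vectors with $\langle u_j,v_a\rangle=t_{ja}$. In \eqref{e:sdpdual}, substitute $p_j=f(\xi_j)\xi_j^{-1}u_j^{\otimes l}$ and $p_a'=f(\eta_a)\eta_a^{-1}v_a^{\otimes l}$, and take expectations. Since $\Ex f(\xi_j)f(\eta_a)=\sum_n\hat f(n)^2t_{ja}^n$, the result is \eqref{e:adm}. Hence $(\lambda,\delta)$ divided by $\Ex\gamma(B)$ is admissible, and $\lambda_0\leq\kappa\,\Ex\gamma(B)$.
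\end{proof}

\section{A matrix S-lemma for several constraints}\label{s:slemma}

\subsection{Recap of the matrix S-lemma, and matrix multipliers}

The result that we extend reads as follows.

\begin{proposition}[{\cite[Cor.~4.13]{WCET}}]\label{p:one}
Let $N\in\bpi_{q,r}$, and let $M\in\Sym^{q+r}$ with $M_{22}\leq0$. Then $\calZ_r(N)\subseteq\calZ_r^+(M)$ if and only if $M-\alpha N\geq\diag(\beta I_q,0)$ for some $\alpha\geq0$ and $\beta>0$.
\end{proposition}

Let $N_1,\dots,N_k$ be aligned, and let $f_1,\dots,f_q$ be the columns of $F$ in Definition~\ref{d:aligned}. Define matrices $E_1,\dots,E_q$ by
\[
E_a(x;y_1;\dots;y_q):=(x_af_a;y_a),\qquad x\in\R^q,\quad y_1,\dots,y_q\in\R^r .
\]
Put $E:=\sum_aE_a$ and, for $\Lambda_1,\dots,\Lambda_k\in\Sym^q$,
\[
\calN(\Lambda):=\sum_{i=1}^k\sum_{a,b=1}^q(\Lambda_i)_{ab}\,E_a^\top N_iE_b .
\]
Our test is the following LMI, whose main block has size $q(r+1)$:
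\begin{equation}\label{e:LMI}
E^\top ME-\calN(\Lambda)\geq\begin{bmatrix}\beta I_q&0\\0&0\end{bmatrix},\qquad\Lambda_1,\dots,\Lambda_k\geq0,\qquad\beta>0 .
\end{equation}
Scalar multipliers correspond to $\Lambda_i=\alpha_i\ones\ones^\top$, for which the left-hand side is $E^\top(M-\sum_i\alpha_iN_i)E$.

Call a linear map $\bZ:\R^{q\times d}\to\R^{r\times d}$ a \emph{solution of order $d$} if $N_i[(X;\bZ X)]\geq0$ for all $X$ and $i$. These are the common solutions of the QMI's defined by $N_i\otimes I_d$. In particular, the solutions of order one form $\calZ(1)$.

\begin{lemma}\label{l:suff}
If \eqref{e:LMI} is feasible, then $M[(X;\bZ X)]>0$ for every solution $\bZ$ of any order and every $X\neq0$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_q$ be the rows of $F^{-1}X$. Put $\zeta:=(F^{-1}X;\bZ(f_1x_1);\dots;\bZ(f_qx_q))$ and $z_a:=E_a\zeta$. The matrix $G_i:=[\langle z_a,N_iz_b\rangle]$ is positive semidefinite, because $c^\top G_ic=N_i[\sum_ac_az_a]$ and $\sum_ac_az_a$ lies in the graph of $\bZ$. Since $E\zeta=(X;\bZ X)$, we obtain $M[(X;\bZ X)]\geq\sum_i\langle\Lambda_i,G_i\rangle+\beta\|F^{-1}X\|_F^2>0$.
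\end{proof}

\subsection{The main result}

\begin{theorem}[Matrix S-lemma for several constraints]\label{t:main}
Let $N_1,\dots,N_k\in\bpi_{q,r}$ be aligned, and let $M\in\Sym^{q+r}$. If \eqref{e:LMI} is feasible, then $\calZ(1)\subseteq\calZ_r^+(M)$.

Next, assume that $M_{22}\leq0$ and that $Z_0\in\calZ(\theta)$ for some $\theta\in[0,1]$. Then $\calZ(\rho)\subseteq\calZ_r^+(M)$ implies that \eqref{e:LMI} is feasible in each of the following cases:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\rho=\theta+(1+\theta)\kappa$;
\item $\rho=\pi/2$, provided that $\theta=0$ and $M_{21}+M_{22}Z_0=0$;
\item $\rho=1$, provided that $k=1$.
\end{enumerate}
\end{theorem}

If $\calZ(1)\neq\varnothing$, one can always take $\theta=1$. Thus, for any two QMI's in $\bpi_{q,r}$ with a common solution, the factor is below $4.9$.

\begin{proof}
The first claim is Lemma~\ref{l:suff} with $d=1$, and (c) follows from Proposition~\ref{p:one}. We prove (a) and (b).

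The substitution $(x;y)\mapsto(Fx;Z_0Fx+Gy)$ acts on \eqref{e:LMI} by a congruence. We may thus assume that $F=I$, $Z_0=0$, and that all $Q_i$ and $R_i$ are diagonal. Then $C_i^\top R_iC_i\leq\theta^2Q_i$, and $M_{21}=0$ in case (b). Put
\[
\calB:=\{D\in\R^{r\times q}:D^\top R_iD\leq(1+\theta)^2Q_i\ \text{ for all }i\}.
\]
Let $\kappa':=\kappa$ in case (a) and $\kappa':=\pi/2$ in case (b). By the triangle inequality, $\kappa'\calB\subseteq\calZ(\rho)$. Assume that $\calZ(\rho)\subseteq\calZ_r^+(M)$, but that \eqref{e:LMI} is infeasible.

\emph{Step 1: a dual solution.} Let $\mathcal V:=\bigcap_i\ker R_i$ and $v\in\mathcal V$. Then $N_i(0;v)=0$. For every unit vector $x$ and $t\in\R$ we have $tvx^\top\in\calZ(\rho)$, so $M[(x;tv)]>0$. As $M_{22}\leq0$, the quadratic term in $t$ forces $M_{22}v=0$. The linear term then forces $M_{12}v=0$.

Consequently, the quadratic form of $E^\top ME-\calN(\Lambda)$ depends only on the component of its argument in $\mathcal S:=\R^q\times(\mathcal V^\perp)^q$. By infeasibility, no choice of $\Lambda_i\geq0$ makes it positive definite on $\mathcal S$. We separate this convex set of forms from the cone of positive definite forms. This yields a nonzero matrix $\zeta=(X;Y_1;\dots;Y_q)$, with $d$ columns in $\mathcal S$, such that
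\[
(E^\top ME-\calN(\Lambda))[\zeta]\leq0\qquad\text{for all }\Lambda_i\geq0 .
\]
Put $Y:=\sum_aY_a$. Taking $\Lambda=0$, and then $\Lambda_i=tcc^\top$ with $t\to\infty$, we find
\begin{equation}\label{e:dual}
M[(X;Y)]\leq0,\qquad N_i\Big[\Big(\diag(c)X;\sum_ac_aY_a\Big)\Big]\geq0\quad\text{for all }c\in\R^q .
\end{equation}
Write the rows of $X$ as $\sigma_av_a^\top$, with $\sigma_a\geq0$ and $\|v_a\|=1$. By \eqref{e:square}, \eqref{e:dual} and the diagonality of $Q_i$,
\begin{equation}\label{e:bound}
\Big\|R_i^{1/2}\sum_ac_aY_a\Big\|_F\leq(1+\theta)\|Q_i^{1/2}\diag(c)X\|_F=(1+\theta)\|Q_i^{1/2}\diag(\sigma)c\| .
\end{equation}
If $\sigma_a=0$, the columns of $Y_a$ therefore lie in $\mathcal V\cap\mathcal V^\perp$, so $Y_a=0$. In particular, $X\neq0$.

\emph{Step 2: a family of matrices in $\calB$.} Write the rows of $W:=-(M_{21}X+M_{22}Y)$ as $\tau_ju_j^\top$, with $\tau_j\geq0$ and $\|u_j\|=1$. Define
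\[
D_{ja}:=e_j^\top Y_au_j/\sigma_a\quad(D_{ja}:=0\text{ if }\sigma_a=0),\qquad A_{ja}:=\tau_j\sigma_aD_{ja}.
\]
Then $\sum_{j,a}A_{ja}=\langle W,Y\rangle$. The $j$th entry of $Dc$ is bounded in modulus by the norm of the $j$th row of $\sum_{\sigma_a>0}(c_a/\sigma_a)Y_a$. Since $R_i$ is diagonal, \eqref{e:bound} gives $D\in\calB$.

Moreover, $D':=[D_{ja}\langle p_j,p_a'\rangle]\in\calB$ for all vectors $p_j,p'_a$ of norm at most one. Indeed, given $c$, define $c^l\in\R^q$ by $c^l_a:=c_a(p_a')_l$. By the Cauchy--Schwarz inequality and diagonality,
\[
\|R_i^{1/2}D'c\|^2\leq\sum_l\|R_i^{1/2}Dc^l\|^2\leq(1+\theta)^2\sum_l\|Q_i^{1/2}c^l\|^2\leq(1+\theta)^2\|Q_i^{1/2}c\|^2 .
\]

\emph{Step 3: Gaussian averaging.} Let $\omega,\omega'$ be standard Gaussian vectors in $\R^d$, equal in case (a) and independent in case (b). Put $x:=X\omega$, $y:=Y\omega'$ and $w:=W\omega'$. In both cases,
\[
w=-(M_{21}x+M_{22}y),\qquad\Ex M[(x;y)]=M[(X;Y)]\leq0,\qquad\Ex\,w^\top y=\sum_{j,a}A_{ja}.
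\]
Let $\xi_j:=u_j^\top\omega'$, $\eta_a:=v_a^\top\omega$ and $B:=[A_{ja}\xi_j\eta_a]$. By Step 2, for each outcome there is a $D'\in\calB$ with $w^\top D'x=\gamma(B)$. Now $\kappa'D'\in\calZ_r^+(M)$, and $x\neq0$ almost surely. Since $M[(x;\cdot)]$ is concave with gradient $-2w$ at $y$,
\[
0<M[(x;\kappa'D'x)]\leq M[(x;y)]+2w^\top y-2\kappa'\gamma(B)\qquad\text{almost surely}.
\]
Taking expectations gives $\kappa'\,\Ex\gamma(B)<\sum_{j,a}A_{ja}$. In case (a), this contradicts Proposition~\ref{p:gauss}. In case (b), the choice $p_j=\operatorname{sign}\xi_j$, $p_a'=\operatorname{sign}\eta_a$ and independence give $\Ex\gamma(B)\geq\frac2\pi\sum_{j,a}A_{ja}$, which is again a contradiction.
\end{proof}

\subsection{Optimality of the factors}

\begin{theorem}\label{t:sharp}
The factors in Theorem~\ref{t:main} cannot be lowered. More precisely, assume that either
\begin{enumerate}[label=\emph{(\alph*)}]
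\item $\theta\in[0,1]$ and $1\leq\rho<\theta+(1+\theta)\kappa$, or
\item $\theta=0$ and $1\leq\rho<\pi/2$.
\end{enumerate}
Then there are aligned $N_1,\dots,N_k$ and a matrix $M$ with $M_{22}\leq0$ such that $0\in\calZ(\theta)$ and $\calZ(\rho)\subseteq\calZ_r^+(M)$, while $M[(X;\bZ X)]\leq0$ for some solution $\bZ$ of higher order and some $X\neq0$. In case \emph{(b)} one can take $k=2$ and $M_{21}=0$.
\end{theorem}

By Lemma~\ref{l:suff}, the LMI \eqref{e:LMI} is infeasible in these examples. So is every other certificate that remains valid when $M$ and $N_i$ are replaced by $M\otimes I_d$ and $N_i\otimes I_d$.

We prepare three constructions with $q=r$, which are used again in Section~\ref{s:hard}. Let $P_\calL$ denote the orthogonal projection onto a subspace $\calL$.

First, let $c'<c$, $b>0$ and
\begin{equation}\label{e:ML}
M=\begin{bmatrix}cI+p(I-P_\calL)&-\frac12I\\-\frac12I&0\end{bmatrix}.
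\end{equation}
If $p$ is large enough in terms of $b,c,c'$ alone, a Schur complement shows that $\calZ_r^+(M)$ contains every $Z$ with $\|Z\|\leq b$ and $x^\top Zx\leq c'\|x\|^2$ for all $x\in\calL$.

Second, for $0<\eps<1$ and $\Gamma:=\diag(\eps^2,\eps^4,\dots,\eps^{2q})$, let
\begin{equation}\label{e:two}
N_1=\diag(\Gamma,-\Gamma),\qquad N_2=\diag(\Gamma^{-1},-\Gamma^{-1}).
\end{equation}
Every diagonal contraction solves both QMI's, and every common solution satisfies $|Z_{ja}|\leq\eps^{|j-a|}$.

Third, for $H$ of full row rank put $M(L,H,c):=\diag(c^2(HH^\top)^{-1},-L^\top L)$. The associated QMI reads $\|LZH\|\leq c$, and its strict version reads $\|LZH\|<c$. Given $\calL\subseteq\R^m$, let $q=m^2$ and
\begin{equation}\label{e:LH}
L=P_\calL\otimes\ones^\top,\qquad H_0=\ones\otimes P_\calL,\qquad H=[H_0\ \ \eps I],\qquad M=M(L,H,m).
\end{equation}
If $Z$ is diagonal with entries $S_{jj'}$, indexed by pairs, then $LZH_0=P_\calL SP_\calL$. The largest norm of this matrix for $|S_{jj'}|\leq1$ is $m\nu(\calL)$, where
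\[
\nu(\calL):=\max\{\|x\|_1^2/m:x\in\calL,\ \|x\|\leq1\}.
\]
We have $\|L\|,\|H_0\|\leq\sqrt m$, and the off-diagonal part of a solution of \eqref{e:two} has norm at most $m^2\eps$. Hence, for the constraints \eqref{e:two},
\begin{equation}\label{e:nu}
m\nu(\calL)\leq\max_{Z\in\calZ(1)}\|LZH\|\leq m\nu(\calL)+3m^3\eps .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(a) We may assume that $\theta<1$, since an example for $\theta$ close to $1$ also serves for $\theta=1$. Take an admissible pair with $\theta+(1+\theta)\lambda_0>\rho$. Let $T_l$ be the operator on $L^2$ with $T_l\psi_n=\lambda_{n+l}\psi_n$.

We delete a tail of $\lambda$ on which $|\lambda_n|\leq\eps$, add $\eps$ to $\delta$, normalize $\delta$, and multiply $\lambda$ by $(1-\eps)/(1+\eps)$. For small $\eps>0$ we then have $\lambda_n=0$ for $n$ beyond some $n_0$, and
\[
\inf\delta>0,\qquad\Ex g^2\delta(g)=1,\qquad\|\tilde T_l\|\leq1-\eps,\qquad c':=\frac{\rho}{1-2\eps}-\theta<(1+\theta)\lambda_0,
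\]
where $\tilde T_l:=\delta^{-1/2}T_l\delta^{-1/2}$.

\emph{Step 1: an operator on Gaussian space.} Let $\mathcal G$ be the $L^2$-space of the standard Gaussian measure on $\R^d$, with variable $\omega$. Let $J_n$ be the projection onto the Hermite polynomials of total degree $n$. On polynomials, define $Sf:=\omega f-\nabla f\in\mathcal G\otimes\R^d$. The map $S$ raises the Hermite degree by one, and $S^*SJ_n=(d+n)J_n$. Put
\[
\bZ:=\frac{1+\theta}{d}\,S\Big(\sum_n\lambda_nJ_n\Big)S^* .
\]
This operator on $\mathcal G\otimes\R^d$ has finite rank. Since $S1=\omega$, the vector field $\omega$ satisfies
\begin{equation}\label{e:value}
\langle\omega,\omega\rangle=d,\qquad\langle\omega,\bZ\omega\rangle=(1+\theta)\lambda_0d .
\end{equation}

\emph{Step 2: one constraint for each direction.} Fix a unit vector $v\in\R^d$. Put $\delta_v(\omega):=\delta(v^\top\omega)$ and $\varphi_v(\omega):=\delta_v(\omega)^{1/2}v^\top\omega$, so that $\|\varphi_v\|=1$. Factor $\mathcal G=L^2\otimes\mathcal G'$ according to $\R^d=\R v\oplus v^\perp$, and let $J_l'$ be the Hermite projections of $\mathcal G'$. Then $\sum_n\lambda_nJ_n=\sum_lT_l\otimes J_l'$. Define
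\[
\tilde C_v:=\theta\sum_{l=0}^{n_0}\tilde T_l\otimes J'_{l+1}-\theta\,\varphi_v\varphi_v^* .
\]
As $\varphi_v$ lies in the range of $I\otimes J_0'$, the terms act on mutually orthogonal subspaces. Therefore
\begin{equation}\label{e:center}
\|\tilde C_v\|\leq\theta,\qquad\langle\varphi_v,\tilde C_v\varphi_v\rangle=-\theta .
\end{equation}
We claim that, if $d$ is large, then for all $v$,
\begin{equation}\label{e:feas}
\|\delta_v^{-1/2}\bZ\,\delta_v^{-1/2}-\tilde C_v\otimes I_d\|\leq1 .
\end{equation}
Let $S'$ be the analogue of $S$ for $\mathcal G'$, with values in $\mathcal G'\otimes v^\perp\subseteq\mathcal G'\otimes\R^d$. Then $F_l:=S'J_l'S'^*/(d-1+l)$ is an orthogonal projection, and $F_l\leq J'_{l+1}\otimes I_d$. On polynomials of degree at most $n_0$, the map $S$ has norm at most $\sqrt{d+n_0}$, while $S-I\otimes S'$ has norm at most $\sqrt{n_0+1}$. Hence
\[
\bZ=(1+\theta)\sum_{l=0}^{n_0}T_l\otimes F_l+O(d^{-1/2})
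\]
in operator norm, uniformly in $v$. Since $\delta^{-1/2}$ is bounded, the operator in \eqref{e:feas} is within $O(d^{-1/2})$ of
\[
\sum_{l=0}^{n_0}\tilde T_l\otimes\big((1+\theta)F_l-\theta J'_{l+1}\otimes I_d\big)+\theta\,\varphi_v\varphi_v^*\otimes I_d .
\]
These terms again act on mutually orthogonal subspaces, and each bracket has its eigenvalues in $\{1,-\theta,0\}$. The norm of the sum is thus at most $\max(1-\eps,\theta)<1$. This proves \eqref{e:feas}.

\emph{Step 3: passage to matrices.} Fix such a $d$, and let $v$ range over a finite $\eps$-net of the unit sphere. The operators $\bZ$, $\delta_v^{-1/2}\bZ\delta_v^{-1/2}$ and $\tilde C_v$ have kernels built from one finite-dimensional space $\mathcal F\subseteq\mathcal G$. This space is spanned by the polynomials of degree at most $n_0+1$, their products with the functions $\delta_v^{-1/2}$, and the functions $\varphi_v$.

By Tchakaloff's theorem \cite{BT}, finitely many integrable functions can be integrated exactly by a positive measure with finite support. Apply this to the products of pairs of basis elements of $\mathcal F$, and replace the Gaussian measure by the resulting measure, keeping all kernels. Inner products on $\mathcal F$ are unchanged, so \eqref{e:value}--\eqref{e:feas} remain valid.

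Normalized point masses identify the new function space with some $\R^q$, on which each $\delta_v$ is a diagonal matrix. For each $v$ in the net, take the QMI with
\[
Q_v=\delta_v,\qquad R_v=\delta_v^{-1},\qquad C_v=\delta_v^{1/2}\tilde C_v\delta_v^{1/2}.
\]
This family is aligned. By \eqref{e:center}, $0\in\calZ(\theta)$, and by \eqref{e:feas}, $\bZ$ is a solution of order $d$.

Let $X\in\R^{q\times d}$ represent the vector field $\omega$. Then $X^\top X=I$ and $Xv=\delta_v^{-1/2}\varphi_v$. If $Z\in\calZ(\rho)$, then $\|\delta_v^{-1/2}Z\delta_v^{-1/2}-\tilde C_v\|\leq\rho$. With \eqref{e:center} this gives
\[
|v^\top(X^\top ZX+\theta I)v|\leq\rho
\]
on the net. The same quantity is therefore at most $\rho/(1-2\eps)$ on the whole sphere. Hence $x^\top Zx\leq c'\|x\|^2$ on the column space $\calL$ of $X$. Since $\calZ(\rho)$ is bounded, the matrix \eqref{e:ML} with $c=(1+\theta)\lambda_0$ and large $p$ satisfies $\calZ(\rho)\subseteq\calZ_r^+(M)$. On the other hand, $M[(X;\bZ X)]=0$ by \eqref{e:value}.

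(b) Let $O\in\R^{m\times d}$ have unit rows $\omega_1^\top,\dots,\omega_m^\top$, and let $\calL$ be its column space. If the $\omega_j$ become equidistributed on the sphere, and then $d\to\infty$, we get $\nu(\calL)\to(\Ex|g|)^2=2/\pi$. We can thus arrange that $\rho(\nu(\calL)+3m^2\eps)<1$. Take the data \eqref{e:two} and \eqref{e:LH}. By \eqref{e:nu}, $\calZ(\rho)=\rho\calZ(1)\subseteq\calZ_r^+(M)$.

Let $\bZ$ multiply row $(j,j')$ of its argument from the right by $\omega_{j'}\omega_j^\top$. This map contracts every row, so it is a solution of order $d$. For $X:=H_0O$ we have $L\,\bZ X=mO$. As $H_0^\top(HH^\top)^{-1}H_0\leq I$, it follows that $M[(X;\bZ X)]\leq m^2\|O\|_F^2-\|mO\|_F^2=0$.
\end{proof}

\subsection{Limits of polynomial-time tests}\label{s:hard}

We now compare \eqref{e:LMI} with arbitrary efficient algorithms. A \emph{$\rho$-test} is an algorithm that, on rational input $(M,N_1,\dots,N_k)$, accepts if $\calZ(\rho)\subseteq\calZ_r^+(M)$ and rejects if $\calZ(1)\not\subseteq\calZ_r^+(M)$.

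\begin{theorem}\label{t:hard}
Consider instances with $C_1=\dots=C_k=0$ and $M_{22}\leq0$. Unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time $\rho$-test in any of the following cases:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $k=2$, $M_{21}=0$ and $1\leq\rho<\pi/2$;
\item the family is aligned and $\rho=1.84$;
\item $k=3$, $M_{21}=0$ and $\rho\geq1$ is any constant.
\end{enumerate}
\end{theorem}

We use a result of Bri\"et, Regev and Saket. It is given by the completeness and soundness lemmas in \cite[Sec.~3]{BRS}, applied to the identity map from $\ell_2^n$ to $\ell_4^n$. Expectations over finite sets are uniform.

\begin{proposition}[\cite{BRS}]\label{p:BRS}
For every $\eta>0$ there is an $n$ such that, given a finite set $V$ and a rational subspace $\mathcal H\subseteq(\R^n)^V$, it is NP-hard to distinguish between the following cases.

\emph{Yes:} there is an $h\in\mathcal H$ such that every $h_v$ is a standard basis vector.

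\emph{No:} $\Ex_v\|h_v\|_4\leq\eta\,(\Ex_v\|h_v\|^2)^{1/2}$ for all $h\in\mathcal H$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
Let $\Omega:=V\times\{\pm1\}^n$ and $m:=|\Omega|$. Let $\calL\subseteq\R^\Omega$ consist of the functions $x(v,\omega)=h_v^\top\omega$ with $h\in\mathcal H$. In the yes case, $\calL$ contains a vector with entries $\pm1$.

Take $\delta_0$ and $\mu$ from Lemma~\ref{l:step}. Let $\mathcal D$ consist of $1$, $\mu-1$ and the values of $\delta_0$. We claim that in the no case every $x\in\calL$ with $\Ex x^2=1$ has the following properties, where $o(1)$ tends to zero with $\eta$, uniformly over instances.
\begin{enumerate}[label=(\roman*)]
\item $\Ex|x|\leq\sqrt{2/\pi}+o(1)$.
\item Some function $D:\Omega\to\mathcal D$ satisfies
\[
\Ex\frac1{1+D}\leq\Ex\frac1{1+\delta_0(g)}+o(1),\qquad\Ex Dx^2\leq\Ex g^2\delta_0(g)+o(1).
\]
\item $\|x\|\leq\eta\sqrt m\,\|x\|_\infty$.
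\end{enumerate}
To see this, put $t:=\eta^{1/3}$, and call $v$ \emph{spread} if $0<\|h_v\|_4\leq t\|h_v\|$. For spread $v$, the Berry--Esseen theorem shows that $h_v^\top\omega/\|h_v\|$ is within $O(t)$ of $g$ in Kolmogorov distance. Its fourth moment is at most $3$, so the expectations of $|s|$, $1/(1+\delta_0(s))$ and $s^2\delta_0(s)$ under its law are within $o(1)$ of the Gaussian ones. The other vertices contribute at most $t^2$ to $\Ex_v\|h_v\|$. This gives (i).

For (ii), let $D=\delta_0(x/\|h_v\|)$ on spread vertices. On the others, let $D=\max\delta_0$ if $\|h_v\|\leq t$, and $D=1$ otherwise. The last case concerns a fraction at most $t$ of $V$. Since $\delta_0\geq1$, both estimates follow. Finally, (iii) follows by averaging $\|h_v\|^2\leq\|h_v\|_1\|h_v\|_4\leq\|x\|_\infty\|h_v\|_4$.

(a) Take the data \eqref{e:two} and \eqref{e:LH} with $\eps=\eta/m^2$. Their bit size is polynomial. In the yes case $\nu(\calL)=1$, so a test must reject by \eqref{e:nu}. In the no case $\nu(\calL)\leq2/\pi+o(1)$ by (i), so for small $\eta$ it must accept.

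(b) Fix a large integer $s$. Call a diagonal $s\times s$ matrix $\Delta$ with diagonal entries in $\mathcal D$ \emph{allowed} if $\frac\mu s\tr(I+\Delta)^{-1}\leq1$. In particular, $(\mu-1)I$ is allowed. Let $\R^q$ have one block of $s$ coordinates for each $J=(j_1,\dots,j_s)\in\Omega^s$. For every $J$ and every allowed $\Delta$, impose the QMI with center zero whose shape matrices $Q$ and $R$ equal $\Delta$ and $\Delta^{-1}$ on block $J$ and vanish elsewhere.

This family is aligned and has polynomial size. The set $\calZ(\rho)$ consists of the block diagonal matrices with $\|\Delta^{-1/2}Z_J\Delta^{-1/2}\|\leq\rho$ for all $J$ and all allowed $\Delta$. For $x\in\calL$, define $\tilde x\in\R^q$ by $\tilde x_J:=(x(j_1);\dots;x(j_s))$.

In the yes case, take $x$ with entries $\pm1$ and $Z_J:=\frac\mu s\tilde x_J\tilde x_J^\top-I$. Then $-\Delta\leq Z_J\leq\Delta$ for every allowed $\Delta$. Hence $Z\in\calZ(1)$, and $\tilde x^\top Z\tilde x=(\mu-1)\|\tilde x\|^2$.

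In the no case, let $\Ex x^2=1$ and take $D$ from (ii). On block $J$, use $\Delta=\diag(D(j_1),\dots,D(j_s))$ if it is allowed, and $(\mu-1)I$ otherwise. For small $\eta$, \eqref{e:step} keeps $\mu\,\Ex(1+D)^{-1}$ below $1$ by a fixed margin. By Chebyshev's inequality, the second alternative then has probability $O(1/s)$, even conditionally on any one entry of $J$. Thus every $Z\in\calZ(\rho)$ satisfies
\[
\tilde x^\top Z\tilde x\leq\rho\big(\Ex g^2\delta_0(g)+o(1)+O(1/s)\big)\|\tilde x\|^2 .
\]
By \eqref{e:step}, for $\rho=1.84$, small $\eta$ and large $s$, the coefficient is at most a constant $c'<\mu-1$. Also $\|Z\|\leq\rho(\mu-1)$. The matrix \eqref{e:ML} for the subspace $\{\tilde x:x\in\calL\}$, with $c=\mu-1$ and a large constant $p$, now separates the two cases.

(c) Let $q=m$ and $H:=[\ones\ \ I]$. Take \eqref{e:two} with $\eps=1/m$, together with
\[
N_3:=M(I-P_\calL,H,1),\qquad M:=M(P_\calL,H,\sqrt m).
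\]
In the yes case, take $x\in\calL$ with entries $\pm1$. Then $Z=\diag(x)$ lies in $\calZ(1)$ and $\|P_\calL ZH\|\geq\sqrt m$, so a test must reject.

In the no case, every $Z\in\calZ(1)$ satisfies $\|Z\|\leq2$, $\|Z\ones\|_\infty\leq2$ and $\|(I-P_\calL)Z\ones\|\leq1$. Hence $\|P_\calL Z\ones\|_\infty\leq3$. Property (iii) gives $\|P_\calL Z\ones\|\leq3\eta\sqrt m$. It also gives $\eta\sqrt m\geq1$ unless $\calL=\{0\}$. Therefore $\|P_\calL ZH\|\leq5\eta\sqrt m$, and a test must accept if $\eta<1/(5\rho)$.
\end{proof}

\subsection{Comparison with related work}

\subsubsection{Other matrix S-lemmas}
The lemmas in \cite{WCM,WCET,KS,Meijer} are exact for one constraint. The conditions for several constraints in \cite{Tradeoffs,BSA} are sufficient and come without a bound on their conservatism. The LMI \eqref{e:LMI} is feasible whenever the scalar condition $M-\sum_i\alpha_iN_i\geq\diag(\beta I,0)$ is. As in Proposition~\ref{p:one}, the solution sets may be unbounded or have empty interior.

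\subsubsection{Approximate S-lemmas and matrix cube theorems}
For vector variables and concentric ellipsoids, semidefinite relaxation loses a constant if the ellipsoids are aligned \cite{Nesterov,Ye}, and a factor of order $\sqrt{\log k}$ in the radii otherwise \cite{NRT}. Theorem~\ref{t:hard}(c) shows that, unless $\mathrm P=\mathrm{NP}$, no bound in terms of $k$ alone exists for matrix variables. Ben-Tal, Nemirovski and Roos obtained the factor $\pi/2$ for independent norm-bounded blocks \cite{BN,BNR}, and the exact matrix cube constants were determined in \cite{HKMS}. Those results concern products of balls, whereas our constraints all act on the same variable and may have different centers.

\subsubsection{Origin of the methods}
Matrix-valued multipliers are used in \cite{SH}, and their relation to solutions of higher order is developed in \cite{HKM}. Gaussian averaging is the rounding method of \cite{Nesterov,BN}. Operators that are diagonal in the Hermite basis go back to the lower bounds of Davie and Reeds for Grothendieck's constant; see \cite{RS}, which also converts finite examples into such operators. Lemma~\ref{l:step} is modeled on their example. All our hardness results rest on \cite{BRS}.

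\section{Applications to data-driven control}\label{s:appl}

We return to the $k$ experiments of Section~\ref{s:mot}. Enlarging the radius of the $i$th noise model by $\rho$ replaces $\Phi_i$ by
\[
\Phi_i^\rho:=\Phi_i+(\rho^2-1)\diag(\Phi_i\schur\Phi_{i,22},0).
\]
For an energy bound $WW^\top\leq\Psi$, this is the bound $WW^\top\leq\rho^2\Psi$.

\begin{theorem}\label{t:data}
Assume that the matrices \eqref{e:dataN} are aligned, as is always the case for two experiments. With $\Theta:=(0_{n\times n};P;L)$, consider the LMI
\begin{equation}\label{e:design}
\begin{bmatrix}E^\top\diag(P,0)E-\calN(\Lambda)-\diag(\beta I_n,0)&E^\top\Theta\\ \Theta^\top E&P\end{bmatrix}\geq0
\end{equation}
in the unknowns $P>0$, $L\in\R^{m\times n}$, $\Lambda_i\geq0$ and $\beta>0$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If \eqref{e:design} is feasible, then the data are informative for quadratic stabilization, with gain $K=LP^{-1}$.
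\item If the data are informative for quadratic stabilization under the noise models $\Phi_i^\rho$ with $\rho=1+2\kappa$, then \eqref{e:design} is feasible.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=KP$ and $M:=\diag(P,0)-\Theta P^{-1}\Theta^\top$. Then $M_{22}\leq0$, and the Lyapunov inequality reads $[A\ \ B]^\top\in\calZ_{n+m}^+(M)$. By a Schur complement, \eqref{e:design} is equivalent to \eqref{e:LMI} for this $M$. Theorem~\ref{t:main} thus gives (a).

For (b), note that $Q_i=(I;C_i)^\top N_i(I;C_i)$ has the form $(I;W^\top)^\top\Phi_i(I;W^\top)$. Hence $Q_i\leq\Phi_i\schur\Phi_{i,22}$. Every $Z\in\calZ(\rho)$ therefore satisfies
\[
(I;Z)^\top N_i(I;Z)\geq(1-\rho^2)Q_i\geq(1-\rho^2)\,\Phi_i\schur\Phi_{i,22},
\]
which says that $Z$ is compatible with the data under the models $\Phi_i^\rho$. Consequently, $\calZ(\rho)\subseteq\calZ^+_{n+m}(M)$ for some $P>0$ and $K$. The true system lies in $\calZ(1)$, so Theorem~\ref{t:main}(a) applies with $\theta=1$.
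\end{proof}

No rank condition on the data is needed, and the size of \eqref{e:design} does not depend on the lengths of the experiments.

\section{Conclusions}\label{s:concl}

We have extended the matrix S-lemma to any number of aligned QMI's, and in particular to any two (Theorem~\ref{t:main}). The worst-case loss of the new LMI is exactly $\theta+(1+\theta)\kappa$, and exactly $\pi/2$ when the constraints and the conclusion share a center (Theorem~\ref{t:sharp}). Unless $\mathrm P=\mathrm{NP}$, neither a loss nor a restriction on the shapes can be avoided (Theorem~\ref{t:hard}). For stabilization from two arbitrary experiments, the loss in the noise radius is below $4.9$ (Theorem~\ref{t:data}).

Three questions remain open. We have no closed form for $\kappa$. The examples in Theorem~\ref{t:sharp}(a) use many constraints, so the factor in Theorem~\ref{t:main}(a) may be improvable for $k=2$. Finally, our hardness bound for general $M$ is $1.84$, and we do not know whether it can be raised to $\kappa$, or to $\theta+(1+\theta)\kappa$ for distinct centers.

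\appendix
\section{Bounds on the constant $\kappa$}\label{s:app}

\begin{lemma}\label{l:step}
There are a rational number $\mu$ and a step function $\delta_0\geq1$, with finitely many steps and rational values, such that
\begin{equation}\label{e:step}
\mu\,\Ex\frac1{1+\delta_0(g)}<1,\qquad\mu-1>1.84\,\Ex g^2\delta_0(g).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_*(s):=\max(1,3/|s|-1)$ for $s\neq0$. Direct integration gives
\[
\mu_*:=\Big(\Ex\frac1{1+\delta_*(g)}\Big)^{-1}=\frac{3}{\Ex\min(|g|,\frac32)}>4.058
\]
and
\[
\Ex g^2\delta_*(g)=3\sqrt{2/\pi}-1+4\,\mathbb P(g>\tfrac32)<1.661 .
\]
We have $3.058/1.661>1.84$. It remains to truncate $\delta_*$, approximate it by a step function, and take $\mu$ slightly below $\mu_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bounds}]
For the lower bound, let $0<s<1$, $\lambda_0:=\mu-1$ and $\lambda_n:=-s^n$ for $n\geq1$. Define $U_s$ on $L^2$ by $U_s\psi_n=s^n\psi_n$. The quadratic forms in \eqref{e:adm} are those of $\mu\psi_0\psi_0^*-U_s$ for $l=0$, and of $-s^lU_s$ for $l\geq1$. Since $0\leq U_s\leq I\leq\delta_0$, inequality \eqref{e:adm} holds with $\delta=\delta_0$ as soon as
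\[
\mu\,\langle\psi_0,(\delta_0+U_s)^{-1}\psi_0\rangle\leq1 .
\]
As $s\to1$, we have $U_s\to I$ strongly, so the left-hand side tends to $\mu\,\Ex(1+\delta_0(g))^{-1}<1$. Dividing $(\lambda,\delta_0)$ by $\Ex g^2\delta_0(g)$ and using \eqref{e:step} gives $\kappa>1.84$.

For the upper bound, let $(\lambda,\delta)$ be admissible. The choice $f=\psi_1$ in \eqref{e:adm} shows that $|\lambda_n|\leq1$ for $n\geq1$. With $c:=1/25$, put
\[
f(s):=|s|e^{-cs^2},\qquad h(s):=\sqrt{2c}\,s|s|e^{-cs^2/2}.
\]
Since $e^{-u}+ue^{-u/2}\leq1$ for $u\geq0$, we have $f(s)^2+h(s)^2\leq s^2$. Apply \eqref{e:adm} to $f$ with $l=0$ and to $h$ with $l=1$. This gives $\sum_n\lambda_n\hat f(n)^2-\sum_n\lambda_{n+1}\hat h(n)^2\leq1$, and hence
\begin{align*}
\lambda_0\hat f(0)^2&\leq1+\sum_{n\geq1}\big|\hat f(n)^2-\hat h(n-1)^2\big|\\
&\leq1+\Ex f^2-\hat f(0)^2+\Ex h^2-2\min\big(\hat f(2)^2,\hat h(1)^2\big)-2\min\big(\hat f(4)^2,\hat h(3)^2\big).
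\end{align*}
All terms follow from $\Ex|g|^ne^{-tg^2}=(1+2t)^{-(n+1)/2}\,\Ex|g|^n$. With $a:=25/27$ and $b:=25/26$, we obtain, to within $10^{-4}$,
\begin{align*}
\Ex f^2&=(1+4c)^{-3/2}\approx0.8004,&\Ex h^2&=6c\,a^{5/2}\approx0.1980,\\
\hat f(2)^2&=\tfrac1\pi(2a^2-a)^2\approx0.1980,&\hat h(1)^2&=\tfrac{16c}\pi b^4\approx0.1741,\\
\hat f(4)^2&=\tfrac1{12\pi}(8a^3-12a^2+3a)^2\approx0.0357,&\hat h(3)^2&=\tfrac{2c}{3\pi}(8b^3-6b^2)^2\approx0.0208,
\end{align*}
and $\hat f(0)^2=\frac2\pi a^2\approx0.5458$. Therefore $\lambda_0\leq1.0635/0.5457<1.949$.
\end{proof}

\end{document}
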